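\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\title{False Discovery Rate Control via the Sorted $\ell_1$ Norm\\ Under Gaussian Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogdan, van den Berg, Su and Cand\`es proved that SLOPE with the Benjamini--Hochberg weights has false discovery rate (FDR) at most $qp_0/p$ when the design is orthogonal. We extend this guarantee to $n\times p$ designs with independent Gaussian entries. When the weights are scaled by the root mean square of the residuals (the square-root SLOPE), we prove that
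\[
\FDR\le q\,p_0/p+Cn^{-1/15}
\]
with an absolute constant $C$. There is no condition on $p$, on the sparsity, on the signal strength or on the noise level, and some remainder term is necessary. For the original, unscaled weights we find the exact point of failure: the largest FDR over $k$-sparse signals tends to $\min(1,qe^{2c})$ when $k\to\infty$, $k/p\to0$ and $k\log^2(p/k)/n\to c$. We also prove a conjecture of Kos and Bogdan on inflated weights, in a wider range than was conjectured. The proofs rest on an exact finite-sample formula that reduces the Gaussian design to the orthogonal one.
\end{abstract}

{\bf Keywords.} Variable selection, false discovery rate, SLOPE, square-root SLOPE, Gaussian design, area formula.

\section{Introduction}

\subsection{The selection problem}

We observe $y=X\beta+z$, where $X\in\R^{n\times p}$, $z\sim\mathcal N(0,\sigma^2I_n)$ and $\sigma>0$, and wish to find the nonzero entries of $\beta$. For $q\in(0,1)$ put
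\[
\lambda_i=\Phi^{-1}\Bigl(1-\frac{iq}{2p}\Bigr),\qquad J(b)=\sum_{i=1}^p\lambda_i|b|_{(i)},
\]
where $|b|_{(1)}\ge\dots\ge|b|_{(p)}$. The SLOPE estimate \cite{BBSC,BBSSC} solves
\begin{equation}\label{eq:slope}
\min_b\ \tfrac12\|y-Xb\|^2+\kappa\sigma J(b).
\end{equation}
The original proposal is $\kappa=1$, and we call the weights inflated if $\kappa>1$. An estimate $\hat\beta$ selects the variables with $\hat\beta_i\neq0$. Let $R$ be their number and $V$ the number of them that are null ($\beta_i=0$). Set $\FDP=V/(R\vee1)$ and $\FDR=\E\,\FDP$, and let $p_0$ be the number of nulls. The main theorem of \cite{BBSC} states that if $X'X=I_p$ and $\kappa=1$, then
\begin{equation}\label{eq:orth}
\FDR\le q_0:=q\,p_0/p .
\end{equation}

Simulations in \cite{BBSC} show that \eqref{eq:orth} breaks down already for the \emph{Gaussian design}, in which the $X_{ij}$ are i.i.d.\ $\mathcal N(0,1/n)$ and independent of $z$. That paper asks for a method that does not need $\sigma$, for data-driven weights, and for positive results without orthogonality. We address all three questions for the Gaussian design, which is assumed from now on. Expectations are over both $X$ and $z$.

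\subsection{FDR control with an estimated noise level}

The square-root SLOPE \cite{SvdG,Der}, modeled on the square-root or scaled lasso \cite{BCW,SZ}, solves
\begin{equation}\label{eq:sqrt}
\min_b\ \sqrt n\,\|y-Xb\|+J(b).
\end{equation}
When its residual is nonzero, it is the solution to \eqref{eq:slope} with $\kappa\sigma$ replaced by $\hat\sigma=\|y-X\hat\beta\|/\sqrt n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$, $p$, $q\in(0,1)$, $\beta\in\R^p$ and $\sigma>0$, the square-root SLOPE obeys
\[
\FDR\le q\,\frac{p_0}{p}+Cn^{-1/15}.
\]
\end{theorem}

The dimension may be arbitrarily large compared with $n$, and $\beta$ need not be sparse. The next result shows that this control is not bought with a loss of power, and that the exact inequality \eqref{eq:orth} is false in this setting.

\begin{proposition}\label{prop:sharp}
Fix $q\in(0,1)$ and consider the square-root SLOPE.
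\begin{itemize}
\item[(a)] Let $k\to\infty$, $k/p\to0$ and $k\log(p/k)/n\to0$. Suppose that $\beta$ has $k$ nonzero entries, each of magnitude at least $(1+\epsilon)\sigma\sqrt{2\log(p/k)}$ for a fixed $\epsilon>0$. Then $\FDP\to q$ and $(R-V)/k\to1$ in probability.
\item[(b)] For every large $p$ there are $n$ and $\beta$ for which $\FDR>q\,p_0/p$.
\end{itemize}
\end{proposition}

\subsection{The FDR under fixed weights}

Our second result concerns the estimator \eqref{eq:slope} itself.

\begin{theorem}\label{thm:fixed}
Fix $q\in(0,1)$. Let $n\to\infty$, with $p$ and $k\ge1$ depending on $n$ and $k/p\to0$.
\begin{itemize}
\item[(a)] If $\kappa=1$, $k\to\infty$ and $k\log^2(p/k)/n\to c\in[0,\infty]$, then
\[
\sup_{\|\beta\|_0\le k}\FDR\longrightarrow\min(1,\,qe^{2c}).
\]
\item[(b)] If $\kappa>1$ is fixed and $k\log(p/k)/n\to0$, then $\sup_{\|\beta\|_0\le k}\FDR\to0$.
\end{itemize}
\end{theorem}

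Thus, for growing $k=o(p)$, the procedure of \cite{BBSC} asymptotically controls the FDR over all $k$-sparse signals if and only if $k\log^2(p/k)=o(n)$.

\subsection{Connection with earlier FDR guarantees}

The closest result is due to Kos and Bogdan \cite[Theorem 2.1]{KB}. They show that $\FDR\to0$ if $\kappa>1$, $k/p\to0$, $k^2\log p/n\to0$, and every nonzero $|\beta_i|$ is at least $2\kappa\sigma\sqrt{2\log p}$. They conjecture that the last assumption can be dropped, and ask whether the inflation can vanish in such a way that the limit is exactly $q$. Theorem \ref{thm:fixed}(b) proves the conjecture and replaces $k^2\log p$ by $k\log(p/k)$. Part (a) determines when no inflation is needed.

Su and Cand\`es \cite{SC} had observed, in an informal discussion, that their analysis yields $\FDR\le q+o(1)$ for inflated weights and strong signals when $k\log p/n\to0$. Hejn\'y, Wallin and Bogdan \cite{HWB} treat fixed $p$. Hu and Lu \cite{HL} and Bu et al.\ \cite{BKRS} characterize SLOPE when $n$ is proportional to $p$ and the empirical law of $\beta$ converges. The papers \cite{SvdG,Der} on the square-root SLOPE concern estimation and prediction, and we know of no earlier bound on its FDR.

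\subsection{Connection with Gaussian comparison methods}

In proportional asymptotics, a penalized regression with Gaussian design is known to resemble a sequence model whose noise level can be read from the residuals \cite{BEM}. The convex Gaussian min-max theorem \cite{TOH}, which builds on Gordon's inequality \cite{Gor}, formalizes the resemblance by comparing the optimal \emph{values} of two problems. We use the same auxiliary problem, \eqref{eq:aux} below, but compute the likelihood ratio between the two \emph{solutions}. This gives access to the support even when only one or two variables are selected. The computation is of Kac--Rice type \cite{AW} and is close in spirit to the kinematic formulas used in \cite{ALMT}. The vector $Z$ below is a randomized relative of the debiased estimators in \cite{BZ}.

\subsection{Contributions and outline}

Section \ref{sec:exact} establishes the exact reduction to the orthogonal design. Sections \ref{sec:sqrt} and \ref{sec:fixed} prove Theorems \ref{thm:main} and \ref{thm:fixed}, and Section \ref{sec:disc} lists what remains open. Proposition \ref{prop:sharp} is proved in the Appendix. The letter $C$ denotes constants that may change from line to line. They are absolute in Sections \ref{sec:exact} and \ref{sec:sqrt}.

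\section{An Exact Reduction to the Orthogonal Design}\label{sec:exact}

\subsection{Preliminaries}

Write $\bPhi=1-\Phi$, and let $\phi$ be the standard normal density in any dimension. On $(0,\infty)$ the function $\bPhi(x)e^{x^2/2}$ decreases and $x\bPhi(x)e^{x^2/2}$ increases. Hence
\begin{equation}\label{eq:tail}
e^{(t^2-x^2)/2}\le\frac{\bPhi(x)}{\bPhi(t)}\le\frac tx\,e^{(t^2-x^2)/2},\qquad 0<x\le t.
\end{equation}
In particular $\lambda_i^2\le2\log(p/(qi))$, and $\lambda_i^2-\lambda_j^2\le2\log(j/i)$ for $i\le j$.

Let $\pi_D(m)=e^{-D}D^m/m!$, taken to be zero if $D<0$ or $m<0$. Stirling's formula gives
\begin{equation}\label{eq:poisson}
\pi_D(m)\le\frac{C}{\sqrt{\max(D,m,1)}},\qquad |\partial_D\pi_D(m)|=|\pi_D(m-1)-\pi_D(m)|\le\frac Cm\quad(m\ge2).
\end{equation}

The norm $J$ is the support function of the polytope $C_\lambda=\{w:\sum_{i\le m}|w|_{(i)}\le\sum_{i\le m}\lambda_i\text{ for all }m\}$ \cite[Proposition 1.1]{BBSC}. Let $d=d(b)$ be the codimension of its face $\partial J(b)$. This face extends in the $i$th coordinate direction whenever $b_i=0$, so $d\le\|b\|_0$.

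Let $\prox_{\alpha\lambda}(\theta)$ be the minimizer of $\frac12\|\theta-b\|^2+\alpha J(b)$. The following facts are proved in the Appendix. Part (d) is a localized form of \eqref{eq:orth} and follows from the argument of \cite{BBSC}.

\begin{lemma}\label{lem:prox}
Let $\alpha>0$, $\eta=\prox_{\alpha\lambda}(\theta)$, $\omega=\theta-\eta$, $R=\|\eta\|_0$ and $1\le r\le p$.
\begin{itemize}
\item[(a)] We have $\eta_i\ne0$ if and only if $|\theta_i|>\alpha\lambda_{R\vee1}$. In that case $\eta_i$ and $\omega_i$ have the sign of $\theta_i$, and $\alpha\lambda_R\le|\omega_i|\le\alpha\lambda_1$. The support of $\eta$ can only grow when some $|\theta_j|$ increases. Any $m$ entries of $\omega$ have sum of squares at most $\alpha^2\sum_{i\le m}\lambda_i^2$.
\item[(b)] For each $x\in\{0,\pm1\}^p$, the set $\{\theta:\sgn\eta=x\}$ is convex.
\item[(c)] If $R\le r$, then at most $3r$ indices obey $|\theta_i|>\alpha\lambda_r$.
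\item[(d)] If the null entries of $\theta$ are i.i.d.\ $\mathcal N(0,1)$ and the others are fixed, then
\[
\E[\FDP;R\le r]\le\P(R\le r)\,\max_{1\le m\le r}\frac{2p_0\bPhi(\alpha\lambda_m)}{m}.
\]
\end{itemize}
\end{lemma}

\subsection{The density formula}

Index $\R^{p+1}$ by $0,\dots,p$, and regard $\R^p$ as the subspace where coordinate $0$ vanishes. The matrix $A=[z/\sigma,\sqrt nX]$ has i.i.d.\ standard normal entries. With
\[
\beta_0=\sigma\sqrt n,\qquad\bar\beta=(\beta_0,\beta),\qquad v=\bar\beta-b,
\]
we have $Av=\sqrt n(y-Xb)$. Both estimators minimize $\ell(\|Av\|)+J(b)$, where $\ell(\rho)=\rho_+^2/(2n\kappa\sigma)$ for \eqref{eq:slope} and $\ell(\rho)=\rho_+$ for \eqref{eq:sqrt}.

Call $(b,\omega,\rho,a)\in\R^p\times\R^{p+1}\times[0,\infty)\times(0,\infty)$ a \emph{state} if
\[
a\in\partial\ell(\rho),\qquad a\,\omega_{1:p}\in\partial J(b),\qquad\ip v\omega=\rho .
\]
When $y\neq0$, the optimality conditions say that $b$ is a solution exactly when it belongs to a state for which some unit vector $u\in\R^n$ obeys
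\begin{equation}\label{eq:kkt}
Av=\rho u,\qquad A'u=\omega .
\end{equation}
Given a state and a number $N>0$, define
\[
s=\sqrt N/\|v\|,\qquad\alpha=1/a,\qquad D=s\rho,\qquad Z=\omega-sv .
\]
Since $\omega_{1:p}\in\alpha\,\partial J(sb)$, we have
\begin{equation}\label{eq:seq}
sb=\prox_{\alpha\lambda}(s\beta+Z_{1:p}).
\end{equation}
Moreover, $b$ solves
\begin{equation}\label{eq:aux}
\min_{b'}\ \ell(g(b'))+J(b'),\qquad g(b')=\sqrt N\|\bar\beta-b'\|+\ip Z{\bar\beta-b'},
\end{equation}
because $g(b)=\rho$ and $\nabla g(b)=-\omega_{1:p}$. It is the only solution, since $a>0$ and $g$ is strictly convex (as $\beta_0>0$). So $(Z,N)$ determines $b$, $\omega$ and $\rho$. It also determines $a$, through $a=\ell'(\rho)$ or $a\ip\omega b=J(b)$, except on the null set where $\rho=0$ and $b=0$.

\begin{theorem}\label{thm:exact}
Let $n\ge2$. The state solving \eqref{eq:kkt} is almost surely unique. Draw $N\sim\chi^2_{n+1}$ independently of $A$. Then $(Z,N)$ has density $\phi(Z)W(Z,N)$ on $\R^{p+1}\times(0,\infty)$. Here $W=0$ if $(Z,N)$ comes from no state, and otherwise $W$ is a convex combination of
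\[
\pi_D(n-1-d)\quad\text{and}\quad\pi_D(n-d).
\]
For the square-root SLOPE, $W=\pi_D(n-1-d)$ if $\rho>0$, and $W=1_{\{d=n\}}$ if $\rho=0$.
\end{theorem}

Let $\P_0$ and $\E_0$ refer to $Z\sim\mathcal N(0,I_{p+1})$. By the theorem and \eqref{eq:poisson}, for any Borel set $\mathcal B$ and interval $\mathcal I$,
\begin{align}
\P(Z\in\mathcal B,\ N\in\mathcal I)&\le|\mathcal I|\,\P_0(\mathcal B),\label{eq:crude}\\
\P\bigl(Z\in\mathcal B,\ N\in\mathcal I,\ \{D\ge n/2\text{ or }R\le n/2\}\bigr)&\le Cn^{-1/2}|\mathcal I|\,\P_0(\mathcal B).\label{eq:fine}
\end{align}
Also, \eqref{eq:seq} and Lemma \ref{lem:prox}(a) give
\begin{equation}\label{eq:V}
V=H(\alpha\lambda_{R\vee1}),\qquad\text{where } H(x)=\#\{j\text{ null}:|Z_j|>x\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:exact}}

\paragraph{Coordinates.} Up to pieces of lower dimension, the set of states is a finite disjoint union of manifolds of dimension $p+1$. On each of them, $a\omega_{1:p}$ ranges over the relative interior of a face of $C_\lambda$, $b$ over the relative interior of its normal cone, and $(\rho,a)$ over an open linear piece of the graph of $\partial\ell$. Parametrize this piece by $\tau$, with derivatives $\dot\rho,\dot a\ge0$.

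Let $E$ be the span of the normal cone, so that $\dim E=d$. Split $\omega=\omega_E+\omega_\perp$ along $E$ and its orthogonal complement in $\R^{p+1}$. Then $a\omega_E$ is constant, so $\delta\omega_E=-(\dot a/a)\omega_E\,\delta\tau$, where $\delta$ denotes a differential.

In the coordinates $(b,\omega_\perp,\tau)$ the manifold is the hypersurface $\Gamma:=\ip v\omega-\rho=0$, and $\partial\Gamma/\partial\omega_0=\beta_0$. Let $\mu$ be $\beta_0^{-1}$ times Lebesgue measure in the coordinates other than $\omega_0$. The Jacobian of a map with respect to $\mu$ is then the absolute determinant of its differential with the row $\delta\Gamma$ appended. We shall use
\begin{equation}\label{eq:row}
\ip v{\delta\omega}-\delta\Gamma=\ip{\omega_E}{\delta b}+\dot\rho\,\delta\tau .
\end{equation}
Let $\Pi$ be the projection onto $v^\perp$ and $\Sigma$ its compression to $E$, which is positive definite. Put
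\[
\gamma_0=\dot\rho\det\Sigma,\qquad\gamma_1=(\dot a/a)\,\omega_E'\adj(\Sigma)\,\omega_E .
\]

\paragraph{The law of the state.} Condition \eqref{eq:kkt} means that $A=u\omega'+B$ with $B$ in the space $\mathcal F=\{B:B'u=0,\ Bv=0\}$, which has dimension $(n-1)p$. The triples (state, $u$, $B$) therefore form manifolds of dimension $n(p+1)$, the dimension of $A$. By Sard's theorem, almost every $A$ comes from countably many triples, none of them in a lower-dimensional piece. The corresponding pairs $(b,au)$ are the primal-dual solutions of a convex program, so they form a nonempty convex set. Hence there is exactly one, and the area formula gives its law.

We compute the Jacobian of the map from triples to $A$. The map is an isometry along $\mathcal F$. Let $Q=I-uu'$. The component of $\delta A$ orthogonal to $\mathcal F$ has the orthonormal coordinates
\[
\delta A'\,u=\delta\omega-B'\delta u,\qquad Q\,\delta A\,v/\|v\|=(\rho\,\delta u+B\,\delta b)/\|v\| .
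\]
Since $Bv=0$, a row operation replaces $\delta\Gamma$ by \eqref{eq:row}. After this, $\delta\omega_\perp$ enters only through an identity block. Let $B_E:E\to u^\perp$ be the restriction of $B$, and $G=B_E'B_E$. The Jacobian is $\|v\|^{1-n}$ times
\[
\det\begin{pmatrix}\rho I_{n-1}&B_E&0\\-B_E'&0&-(\dot a/a)\omega_E\\0&\omega_E'&\dot\rho\end{pmatrix}
=\dot\rho\,\rho^{n-1-d}\det G+\frac{\dot a}a\,\rho^{n-d}\,\omega_E'\adj(G)\,\omega_E .
\]
A term with a negative power of $\rho$ vanishes, because $G$ has rank at most $n-1$. So the identity extends to $\rho=0$.

Now $\|A\|_F^2=\|\omega\|^2+\|B\|_F^2$. When $B$ is standard normal on $\mathcal F$, the matrix $G$ is Wishart with $n-1$ degrees of freedom and scale $\Sigma$. Thus
\[
\E\det G=\frac{(n-1)!}{(n-1-d)!}\det\Sigma,\qquad\E\adj G=\frac{(n-1)!}{(n-d)!}\adj\Sigma,
\]
with $1/m!=0$ for $m<0$. Integrating out $B$ and $u$, we find that the state has $\mu$-density
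\[
\frac{|S^{n-1}|\,(n-1)!}{(2\pi)^{(n-1)/2}}\,\phi(\omega)\,\|v\|^{1-n}
\Bigl[\gamma_0\frac{\rho^{n-1-d}}{(n-1-d)!}+\gamma_1\frac{\rho^{n-d}}{(n-d)!}\Bigr].
\]

\paragraph{Passing to $(Z,N)$.} The density of $N$ is proportional to $N^{(n-1)/2}e^{-N/2}$. By the duplication formula for the gamma function, its normalizing constant exactly cancels the constant in front of the last display. Also $N^{(n-1)/2}\|v\|^{1-n}=s^{n-1}$ and $\|\omega\|^2+N=\|Z\|^2+2D$. So the joint density of the state and $N$ is
\begin{equation}\label{eq:joint}
\phi(Z)\bigl[\gamma_0s^d\,\pi_D(n-1-d)+\gamma_1s^{d-1}\,\pi_D(n-d)\bigr].
\end{equation}
For fixed $N$ we have $\delta Z=\delta\omega+s\Pi\,\delta b$. The same row operation shows that the map from states to $Z$ has Jacobian
\[
\det\begin{pmatrix}s\Sigma&-(\dot a/a)\omega_E\\\omega_E'&\dot\rho\end{pmatrix}=\gamma_0s^d+\gamma_1s^{d-1}.
\]
The piece $\{b=0,\rho=0\}$ has no mass under \eqref{eq:joint}. Elsewhere this Jacobian is positive and the map is injective. Dividing \eqref{eq:joint} by it gives the claim. For the square-root SLOPE, $\gamma_1=0$ when $\rho>0$ and $\gamma_0=0$ when $\rho=0$. \qed

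\section{FDR Control for the Square-Root SLOPE}\label{sec:sqrt}

In this section $\hat\beta$ solves \eqref{eq:sqrt}, so $\alpha\ge1$, with equality when $\rho>0$. We may assume that $n$ is large. Theorem \ref{thm:main} follows from two lemmas, which deal with many and with few discoveries.

\begin{lemma}\label{lem:many}
For $1\le r\le n$, \ $\E[\FDP;R>r]\le q_0\,\P(R>r)+C\sqrt{(\log n)/r}$.
\end{lemma}

\begin{lemma}\label{lem:few}
For $1\le r\le\min(p,n/2)$, \ $\E[\FDP;R\le r]\le q_0\,\P(R\le r)+Cr^3(\log n)^{3/2}/\sqrt n$.
\end{lemma}

Take $r=\min(p,\lfloor n^{1/7}\rfloor)$, noting that $\{R>r\}$ is empty if $r=p$. Adding the two bounds gives $\FDR\le q_0+Cn^{-1/14}(\log n)^{3/2}$, which proves the theorem.

\subsection{Proof of Lemma \ref{lem:many}}

Under $\P_0$, $H(\lambda_m)$ is binomial with mean $q_0m$. For $0<\epsilon\le1$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
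\P_0\bigl(H(\lambda_m)>(q_0+\epsilon)m\text{ for some }m>r\bigr)\le\sum_{m>r}e^{-\epsilon^2m/3}\le3\epsilon^{-2}e^{-\epsilon^2r/3}.
\end{equation}
Take $\epsilon=3\sqrt{(\log n)/r}$; if this exceeds $1$ there is nothing to prove. The right-hand side is then at most $n^{-2}$. By \eqref{eq:crude} with $\mathcal I=[0,2n]$, the same event has probability at most $C/n$ under $\P$. Outside it, $R>r$ implies $V\le H(\lambda_R)\le(q_0+\epsilon)R$. \qed

\subsection{Proof of Lemma \ref{lem:few}}

We would like to apply Lemma \ref{lem:prox}(d) to \eqref{eq:seq}, but $s$ and $W$ depend on the null entries of $Z$. We replace them by quantities that do not. Let $Z^*$ be $Z$ with its null entries set to zero. For $s>0$ put
\[
\eta(s)=\prox_\lambda(s\beta+Z_{1:p}),\qquad f(s)=s\bar\beta-\eta(s),\qquad F(s)=\|f(s)\|^2,
\]
and define $\eta^*,f^*,F^*$ from $Z^*$ in the same way.

\paragraph{Step 1: monotonicity.} The vector $(Z+f(s))_{1:p}$ is a subgradient of $J$ at $\bar\beta-f(s)/s$. For $s>t$, monotonicity of $\partial J$ gives $\ip{f(s)-f(t)}{f(t)/t-f(s)/s}\ge0$. This forces $\ip{f(s)-f(t)}{f(t)}\ge0$, that is,
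\begin{equation}\label{eq:mono}
F(s)-F(t)\ge\|f(s)-f(t)\|^2\ge\beta_0^2(s-t)^2 .
\end{equation}
So $F$ is continuous, strictly increasing and unbounded, and so is $F^*$.

\paragraph{Step 2: the nulls have little effect on $F$.} Define $M\ge\lambda_1$ by $2\bPhi(M)=q/(np)$. The event $\mathcal G=\{\|Z_{1:p}\|_\infty\le M\}$ has $\P_0(\mathcal G^c)\le1/n$. By \eqref{eq:tail}, $M(M-\lambda_r)\le M^2-\lambda_r^2\le4\log n$.

Suppose that $\mathcal G$ holds and $\|\eta(s)\|_0\le r$. By Lemma \ref{lem:prox}(a), the support of $\eta^*(s)$ lies in that of $\eta(s)$. On the latter, the two vectors differ by at most $\lambda_1-\lambda_r$ in a non-null entry, and by at most $M-\lambda_r$ in a null entry. Also $|f_i(s)|,|f_i^*(s)|\le\lambda_1+M\le2M$ for $i\ge1$. Hence
\begin{equation}\label{eq:close}
\|f(s)-f^*(s)\|_\infty\le M-\lambda_r,\qquad|F(s)-F^*(s)|\le\Delta:=16\,r\log n .
\end{equation}

\paragraph{Step 3: few sign patterns occur.} By Lemma \ref{lem:prox}(b), $I_x=\{s>0:\sgn\eta(s)=x\}$ is an interval. Let $\mathcal X$ be the set of $x$ with $\|x\|_0\le r$ and $I_x\ne\emptyset$. We claim that $|\mathcal X|\le Cr^2$.

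Choose a point in each such $I_x$, and let $s_-$ and $s_+$ be the smallest and largest of these points. If $x_i\neq0$, then $|s\beta_i+Z_i|>\lambda_r$ at the chosen point. By convexity the same holds at $s_-$ or at $s_+$. By Lemma \ref{lem:prox}(c), all $x\in\mathcal X$ are therefore supported in a single set $U$ of size at most $6r$. By Lemma \ref{lem:prox}(a), $x$ records which of the planar points $\pm(\beta_i,Z_i)$, $i\in U$, lie in a certain half-plane. Half-planes cut out $O(r^2)$ subsets of $12r$ points, and the claim follows.

On $\mathcal G$, the endpoints of the intervals $F(I_x)$ and $F^*(I_x)$ differ by at most $\Delta$, or are both infinite. Therefore
\begin{equation}\label{eq:symdiff}
\sum_{x\in\mathcal X}\bigl|F(I_x)\,\triangle\,F^*(I_x)\bigr|\le Cr^2\Delta .
\end{equation}

\paragraph{Step 4: the nulls have little effect on $D$.} For $N$ in the range of $F$, respectively $F^*$, put
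\[
s=F^{-1}(N),\quad D=N+\ip Z{f(s)};\qquad s^*=(F^*)^{-1}(N),\quad D^*=N+\ip Z{f^*(s^*)} .
\]
As $f^*$ vanishes on the nulls, $s^*$ and $D^*$ are functions of $(Z^*,N)$.

Suppose that $\mathcal G$ holds and $N\in F(I_x)\cap F^*(I_x)$, where $x\in\mathcal X$ has support $T$. Then $s,s^*\in I_x$. For $i\in T$, Lemma \ref{lem:prox}(a) gives $|f_i(s)-f_i(s^*)|\le\lambda_1-\lambda_r$. By \eqref{eq:close}, these coordinates contribute at most $2rM(M-\lambda_r)\le\Delta$ to $|D-D^*|$. For $i\notin T$, including $i=0$, we have $f_i(s)-f^*_i(s^*)=(s-s^*)\beta_i$. By \eqref{eq:mono} and \eqref{eq:close},
\[
(s-s^*)^2\|\bar\beta_{T^c}\|^2\le\|f(s)-f(s^*)\|^2\le|F(s)-F(s^*)|=|F^*(s^*)-F(s^*)|\le\Delta .
\]
Consequently
\begin{equation}\label{eq:DD}
|D-D^*|\le\Delta+\Xi\sqrt\Delta,\qquad\Xi=\max_{|T|\le r,\ 0\notin T}\frac{|\sum_{i\notin T}Z_i\beta_i|}{\|\bar\beta_{T^c}\|}.
\end{equation}
To bound $\Xi$, label the variables so that $|\beta_1|\ge\dots\ge|\beta_p|$. For $i>r$ we have $\|\bar\beta_{T^c}\|^2\ge\sum_{j>r}\beta_j^2\ge(i-r)\beta_i^2$. Write the sum over $i\notin T$ as $\sum_{i\le r,\,i\notin T}+\sum_{i>r}-\sum_{i>r,\,i\in T}$. This gives
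\[
\E_0\Xi\le\E_0\|Z_{0:r}\|+1+r\,\E_0\Bigl(\sum_{i>r}\frac{Z_i^4}{(i-r)^2}\Bigr)^{1/4}\le Cr .
\]

\paragraph{Step 5: conclusion.} Choose an interval $\mathcal I$ of length $C\sqrt{n\log n}$ with $\P(N\notin\mathcal I)\le1/n$. Let $\psi$ be either $\FDP$ or the constant $1$, viewed as a function of the sign pattern. By Theorem \ref{thm:exact}, almost surely $R\le r$ implies $\rho>0$. A pair $(Z,N)$ comes from a state with $\rho>0$ exactly when $s$ in Step 4 exists and $D>0$, and then $b=\eta(s)/s$. Hence
\[
\E[\psi;R\le r,N\in\mathcal I]=\E_0\sum_{x\in\mathcal X}\psi(x)\int_{F(I_x)\cap\mathcal I}\pi_D(n-1-d)\,dN .
\]
Compare this with
\[
\mathcal A(\psi)=\E_0\sum_{x\in\mathcal X}\psi(x)\int_{F^*(I_x)\cap\mathcal I}\pi_{D^*}(n-1)\,dN .
\]
By \eqref{eq:poisson}, both integrands are at most $C/\sqrt n$, and they differ by at most $C(r+|D-D^*|)/n$. With \eqref{eq:symdiff} and \eqref{eq:DD} we obtain
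\[
\bigl|\E[\psi;R\le r]-\mathcal A(\psi)\bigr|
\le\frac1n+\frac{C|\mathcal I|\,\P_0(\mathcal G^c)}{\sqrt n}+\frac{Cr^2\Delta}{\sqrt n}+\frac{C|\mathcal I|(\Delta+r\sqrt\Delta)}n
\le\frac{Cr^3(\log n)^{3/2}}{\sqrt n}.
\]
Finally, fix $N$ and $Z^*$ in $\mathcal A(\psi)$. This fixes $s^*$ and $D^*$, and what remains is the expectation of $\psi(\sgn\eta(s^*))1_{\{\|\eta(s^*)\|_0\le r\}}$ over the null entries of $Z$. Lemma \ref{lem:prox}(d) with $\alpha=1$ gives $\mathcal A(\FDP)\le q_0\mathcal A(1)$. \qed

\section{The FDR Under Fixed Weights}\label{sec:fixed}

We prove Theorem \ref{thm:fixed}. By scaling, take $\sigma=1$. Let $\beta$ run through an arbitrary sequence of $k$-sparse vectors, labeled so that $|\beta_1|\ge|\beta_2|\ge\cdots$. Write
\[
L=\log(p/k)\to\infty,\qquad h=\hat\beta-\beta,\qquad t=\lambda_{R\vee1}.
\]
Note that $\lambda_k^2\sim2L$ and $\sum_{i\le k}\lambda_i^2\sim2kL$. For \eqref{eq:slope} we have $\hat\sigma=\rho/n$ and $\alpha=\kappa/\hat\sigma$. The identity $\rho=g(\hat\beta)$ reads
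\begin{equation}\label{eq:sigma}
n(\hat\sigma-1)=\sqrt n\,\xi+\frac{s\varsigma}2\|h\|^2-\ip Zh,\qquad
\xi=\sqrt N-\sqrt n+Z_0,\quad\varsigma=\frac{2\|v\|}{\|v\|+\sqrt n}\in[1,2).
\end{equation}
We use three lemmas.

\begin{lemma}\label{lem:apriori}
Let $kL/n\to0$, and consider either \eqref{eq:slope} with fixed $\kappa\ge1$ or \eqref{eq:sqrt}. Then $\|h\|^2=O_P(kL)$, so that $s,\varsigma\to1$ in probability. Moreover, $\P_0(\mathcal B_n)\to0$ implies $\P(Z\in\mathcal B_n)\to0$. For \eqref{eq:slope}, $\hat\sigma\to1$ in probability. For \eqref{eq:sqrt}, $\P(\alpha=1)\to1$.
\end{lemma}

\begin{lemma}\label{lem:inflation}
In the setting of Theorem \ref{thm:fixed}(a) with $c<\infty$, \ $t^2(\hat\sigma-1)\le2c+o_P(1)$.
\end{lemma}

\begin{lemma}\label{lem:fewfixed}
In the same setting, $\E[\FDP;R\le r]\le qe^{2c}\,\P(R\le r)+o(1)$ for each fixed $r$.
\end{lemma}

When $kL/n\to0$, Lemma \ref{lem:apriori} lets us verify $O_P$ and $o_P$ statements about $Z$ under $\P_0$, and we do so without comment. For instance, $H(x)/(2p_0\bPhi(x))$ is a $\P_0$-martingale in $x\ge0$, with mean $1$ and variance at most $1/(2p_0\bPhi(x))$. For any $m_n\to\infty$, Doob's inequalities give
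\begin{equation}\label{eq:doob}
\sup_{x\ge0}\frac{H(x)}{2p\bPhi(x)}=O_P(1),\qquad
\sup_{x\ge0:\ p\bPhi(x)\ge m_n}\Bigl|\frac{H(x)}{2p\bPhi(x)}-1\Bigr|=o_P(1).
\end{equation}

\paragraph{Proof of Theorem \ref{thm:fixed}(b).} Here $\alpha\to\kappa>1$. So $R\le k+H(\lambda_{R\vee1})$ with probability tending to one, and \eqref{eq:doob} gives $R=o_P(p)$, because $q<1$. Thus $t\to\infty$. By \eqref{eq:V}, \eqref{eq:doob} and \eqref{eq:tail}, $\FDP\le O_P(1)\,e^{-(\alpha^2-1)t^2/2}\to0$.

\paragraph{The upper bound in Theorem \ref{thm:fixed}(a).} We may assume $c<\infty$. Let $r\to\infty$ so slowly that Lemma \ref{lem:fewfixed} still holds. On $\{R>r\}$, put $\alpha'=\min(\alpha,1)$, so that $(1-\alpha'^2)/2\le(\hat\sigma-1)_+$. By \eqref{eq:doob}, \eqref{eq:tail} and Lemma \ref{lem:inflation},
\[
\FDP\le\frac{H(\alpha't)}R=(1+o_P(1))\,q\,\frac{\bPhi(\alpha't)}{\bPhi(t)}\le qe^{2c}+o_P(1).
\]
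Together with Lemma \ref{lem:fewfixed}, this gives $\FDR\le qe^{2c}+o(1)$.

\paragraph{The lower bound when $kL/n\to0$.} Take $\beta_1=\dots=\beta_k=4\lambda_1$. With probability tending to one, $\|Z_{1:p}\|_\infty\le2\lambda_1$ and all $k$ signals are selected. Fix $K>1$. If $R>Kk$, then $\FDP\ge1-1/K$.

Now work on $\{k\le R\le Kk\}$, where $t^2\sim2L$. Since $sh_i=Z_i-\omega_i$ and $|\omega_i|\ge\alpha t$ for $i\le k$, we have $\|h\|^2\ge(2-o_P(1))kL$. Define $x_0$ by $p\bPhi(x_0)=Kk$. As $H(\alpha t)\le Kk$, \eqref{eq:doob} shows that $\alpha t\ge x_0$ outside an event of vanishing probability. Since $\E_0|Z_i|(|Z_i|-x_0)_+=2\bPhi(x_0)$,
\[
\ip Zh\le\|Z_{1:k}\|\,\|h\|+s^{-1}\sum_{i>k}|Z_i|(|Z_i|-x_0)_+=O_P(k\sqrt L).
\]
With $c_n=kL^2/n$, \eqref{eq:sigma} yields $t^2(\hat\sigma-1)\ge(2-o_P(1))c_n-O_P(\sqrt{c_n/k})$. By \eqref{eq:tail} and \eqref{eq:doob}, $\FDP=H(\alpha t)/R\ge\min(1,qe^{2c})-o_P(1)$ on this event. Letting $K\to\infty$ gives the lower bound.

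\paragraph{The lower bound in general.} Only $c=\infty$ remains. We may pass to subsequences, and we may decrease $k$.

If $\log p=o(n)$, choose $\epsilon_n\to0$ with $\epsilon_nL\to\infty$ and $\epsilon_nn/\log p\to\infty$. Let $k'\le k$ be the largest integer with $k'\log(p/k')\le\epsilon_nn$. Then $k'\to\infty$ and $k'\log^2(p/k')/n\to\infty$, so the previous case applies.

If instead $\log p\ge\epsilon n$ for a fixed $\epsilon>0$, take $k'=\min(k,n)$ equal coefficients, so large that $\P(R\ge1)\to1$. Put $x=\sqrt{\log p}$. With probability tending to one, $N\le2n$, $\|Z_{1:k'}\|_\infty\le x/2$ and $H(x)\ge n^2$. Indeed, the last two events fail with exponentially small $\P_0$-probability, and \eqref{eq:crude} applies. If $\alpha t\le x$, then $V\ge n^2$ and $\FDP\ge1-1/n$. If $\alpha t>x$ and some signal were selected, then $s\beta_1\ge x/2$, and so $s|h_i|\ge x/2$ for every $i\le k'$, selected or not. This would give $N\ge k'x^2/4>2n$. So in that case $\FDP=1$. \qed

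\subsection{Proof of Lemma \ref{lem:apriori}}

Let $\zeta$ be the distance from $Z_{1:p}$ to $C_\lambda$, so that $\ip Zh\le J(h)+\zeta\|h\|$. By \eqref{eq:orth} with $\beta=0$, $\P_0(\zeta=0)\ge1-q$. Gaussian concentration and \eqref{eq:crude} then show that $\zeta+|\xi|\le\log n$ with probability tending to one.

Assigning $\lambda_1,\dots,\lambda_k$ to the first $k$ coordinates gives, as in \cite{BLT},
\[
J(\beta+h)-J(\beta)\ge\sum_{i>k}\lambda_i|h|_{(i)}-\sum_{i\le k}\lambda_i|h|_{(i)}\ge J(h)-2\|\lambda_{1:k}\|\,\|h\| .
\]
Put $\Lambda=\zeta+2\kappa\|\lambda_{1:k}\|=o_P(\sqrt n)$. For \eqref{eq:slope}, compare $\hat\beta$ with $\beta$ in \eqref{eq:aux}. Using $g(\beta)=n+\sqrt n\xi$ and $x^2/(2n)=x-n/2+(x-n)^2/(2n)$, we get
\begin{equation}\label{eq:basic}
\frac{(\rho-n)^2}{2n}+\sqrt N\Bigl(\sqrt{n+\|h\|^2}-\sqrt n\Bigr)\le\frac{\xi^2}2+\Lambda\|h\| .
\end{equation}
When $N\ge n/2$, the second term on the left is at least $\frac14\min(\|h\|^2,\sqrt n\|h\|)$. So, with probability tending to one, both $\|h\|$ and $|\rho-n|/\sqrt n$ are at most $C(\Lambda+|\xi|)$. Hence $s$, $\hat\sigma$ and $D/n$ tend to $1$.

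For \eqref{eq:sqrt}, the same comparison gives \eqref{eq:basic} with $\kappa=1$ and without the first term on either side, hence the same bound on $\|h\|$. Moreover $R\le k+H(\lambda_{R\vee1})$ and $k=o(n)$. So \eqref{eq:bern} with $\epsilon=(1-q)/2$ and \eqref{eq:crude} give $\P(R\le n/2)\to1$. On this event $\rho>0$ and $\alpha=1$ almost surely.

In both cases, apply \eqref{eq:fine} with $\mathcal I=[n-K\sqrt n,n+K\sqrt n]$ and let $K\to\infty$ slowly. This proves the statement about $\mathcal B_n$. It follows that $\zeta,\xi=O_P(1)$, and so $\|h\|^2=O_P(kL)$. \qed

\subsection{Proof of Lemma \ref{lem:inflation}}

We may work on $\{\hat\sigma>1\}$, where $\alpha<1$. Since $\lambda_1^2=O(L+\log k)$, $kL^2=O(n)$ and $k\to\infty$,
\begin{equation}\label{eq:small}
\lambda_1^2=o(\sqrt n),\qquad\lambda_1^3\sqrt k=o(n).
\end{equation}
Put $\eta=s\hat\beta$ and $f_i=-sh_i=s\beta_i-\eta_i=\omega_i-Z_i$. The last two terms of \eqref{eq:sigma} add up to $(2s)^{-1}\sum_{i\ge1}(\varsigma f_i^2+2Z_if_i)$. We bound the summands in two ways. First, $\omega_i\eta_i\ge0$ gives
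\[
\varsigma f_i^2+2Z_if_i-2s\beta_iZ_i\le\varsigma f_i^2+2f_i\eta_i=(\varsigma-2)f_i^2+2s\beta_if_i\le\frac{s^2\beta_i^2}{2-\varsigma}.
\]
Second, by Lemma \ref{lem:prox}(a), the first $m$ summands total at most $\varsigma(\|\lambda_{1:m}\|+2\|Z_{1:m}\|)^2$.

Now $\max_m\|Z_{1:m}\|^2/m=O_P(1)$ and $\lambda_k\to\infty$, while Kolmogorov's inequality controls the sums $\sum_{i>m}\beta_iZ_i$. So, uniformly over $m\le k$ with $|\beta_{m+1}|\le\lambda_1$,
\begin{equation}\label{eq:split}
2n(\hat\sigma-1)\le(1+o_P(1))\Bigl(\sum_{i\le m}\lambda_i^2+\sum_{i>m}\beta_i^2\Bigr)+O_P(\sqrt n+\lambda_1\sqrt k).
\end{equation}
By \eqref{eq:small}, the last term is negligible after multiplication by $t^2/n$. If $R\ge k$, then $t^2\le(2+o(1))L$, and the choice $m=k$ proves the lemma.

If $R<k$, take $m=\#\{i:|\beta_i|>t\}$. By \eqref{eq:tail}, $\sum_{i\le m}\lambda_i^2\le mt^2+2(R\vee1)$. Also $t^2(R\vee1)\le\|\lambda_{1:k}\|^2=o(n)$. It therefore suffices to show that
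\begin{equation}\label{eq:energy}
t^2\sum_{i\le k}\min(|\beta_i|,t)^2\le(4+o_P(1))\,kL^2 .
\end{equation}

Choose $\epsilon_n\to0$ with $\P(s\ge1-\epsilon_n)\to1$, and put $\tilde\beta_i=(1-\epsilon_n)|\beta_i|$. Let $U(x)$ count the $i\le k$ with $\tilde\beta_i\pm Z_i>x$, the sign being that of $\beta_i$ (plus if $\beta_i=0$). Let $\bar U(x)=\E_0U(x)$. At the point where $\bar U=2^j$, Chebyshev's inequality gives $\P_0(U<2^{j-1})\le2^{2-j}$. These bounds are summable and $U$ is monotone, so $\sup_x\bar U(x)/(U(x)+1)=O_P(1)$.

When $s\ge1-\epsilon_n$, every index counted by $U(t)$ is selected. Hence
\[
\sum_{i\le k}\bPhi(t-\tilde\beta_i)=\bar U(t)=O_P(R\vee1)=O_P(p\bPhi(t)).
\]
Put $w_i=t\min(\tilde\beta_i,t)/2$. By \eqref{eq:tail}, $\bPhi(t-\tilde\beta_i)\ge\bPhi(t)e^{w_i}$, so $k^{-1}\sum_{i\le k}e^{w_i}=O_P(e^L)$. The function $(1+\log x)^2$ is concave on $[1,\infty)$, and Jensen's inequality gives $k^{-1}\sum_{i\le k}w_i^2\le(L+O_P(1))^2$. This is \eqref{eq:energy}. \qed

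\subsection{Proof of Lemma \ref{lem:fewfixed}}

We use $(Z_{1:p},s,\rho)\in\R^p\times(0,\infty)^2$ as coordinates. By \eqref{eq:seq}, they correspond bijectively to pairs (state, $N$). Take $\tau=\rho$ in Section \ref{sec:exact}. For a fixed state, $dN=2s\|v\|^2ds$. For fixed $(s,\rho)$, the map from $b$ and the entries $1,\dots,p$ of $\omega_\perp$ to $Z_{1:p}$ has Jacobian $s^d$. So by \eqref{eq:joint} the new coordinates have density
\begin{equation}\label{eq:newdens}
\phi(Z_{1:p})\cdot2n^{-1/2}\|v\|^2(s\gamma_0+\gamma_1)\,\phi(Z_0)\,W .
\end{equation}

Let $\beta^\circ$ be $\beta$ with its $r$ largest entries set to zero, and put
\[
N^\circ=s^2(n+\|\beta^\circ\|^2),\qquad Z_0^\circ=(\rho-N^\circ/s-\ip Z{\beta^\circ})/\sqrt n .
\]
The same formulas with $-h$ in place of $\beta^\circ$ give $N$ and $Z_0$. Let $\mathcal G=\{\|Z_{1:p}\|_\infty\le2\lambda_1\}$. Suppose that $\mathcal G$ holds, $R\le r$ and $s,\hat\sigma\in[\frac12,2]$. Then $\|h\|_\infty=O(\lambda_1)$. Since one of the first $r+1$ variables is not selected, $\|\beta^\circ\|_\infty\le\|h\|_\infty$. The vectors $-h$ and $\beta^\circ$ differ in at most $2r$ entries, so \eqref{eq:small} gives
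\begin{equation}\label{eq:circ}
N=N^\circ+o(\sqrt n),\qquad Z_0=Z_0^\circ+o(1),
\end{equation}
uniformly.

Let $\Omega$ be the region where
\[
|s-1|+|\hat\sigma-1|\le\epsilon_n,\qquad\lambda_1^2(\hat\sigma-1)\le2c+\epsilon_n,\qquad|N^\circ-n|\le K\sqrt n,\qquad|Z_0^\circ|\le K .
\]
If $\epsilon_n\to0$ slowly enough, Lemmas \ref{lem:apriori} and \ref{lem:inflation} and \eqref{eq:circ} show that $\limsup_n\P(R\le r,\Omega^c)\to0$ as $K\to\infty$. The definition of $\Omega$ does not involve the null entries of $Z$. For each $Z_{1:p}$, its section in the $(s,\rho)$ plane has area $O(K^2)$.

On $\Omega\cap\mathcal G\cap\{R\le r\}$ we have $\|v\|^2\sim n$, $n/\|v\|^2\le\gamma_0\le1$ and $\gamma_1\le\|\omega_E\|^2/\rho\to0$. Also $W=\pi_{s\rho}(n)+O(1/n)$ by \eqref{eq:poisson}. So on this set \eqref{eq:newdens} equals $\phi(Z_{1:p})(w^\circ+o(1))$, where
\[
w^\circ=2\sqrt n\,\phi(Z_0^\circ)\,\pi_{s\rho}(n)
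\]
is bounded and does not involve the null entries either. Since $\P_0(\mathcal G)\to1$, for $\psi=\FDP$ and for $\psi=1$,
\[
\E[\psi;R\le r,\Omega]=\iint\E_0\bigl[\psi\,1_{\{R\le r\}}\,1_\Omega\,w^\circ\bigr]\,ds\,d\rho+o(1).
\]
Fix $s$, $\rho$ and the non-null entries of $Z_{1:p}$, and apply Lemma \ref{lem:prox}(d). On $\Omega$, the maximum there is at most $qe^{2c}+o(1)$ by \eqref{eq:tail}. Letting $K\to\infty$ completes the proof. \qed

\section{Discussion}\label{sec:disc}

Under a Gaussian design, SLOPE loses FDR control because its weights are calibrated to the noise, whereas null variables enter according to their correlation with the residual. Theorem \ref{thm:fixed} measures the cost of this mismatch. Theorem \ref{thm:main} shows that calibrating to the residual removes the cost for every signal.

Three questions remain open. First, we do not claim that the exponent $1/15$ is optimal. The excess in Proposition \ref{prop:sharp}(b) is extremely small, and we do not know whether the FDR of the square-root SLOPE can exceed $q$ itself. Second, Theorem \ref{thm:exact} relies on rotation invariance, so our results say nothing about correlated or non-Gaussian designs. Third, we have not analyzed the adjusted sequence of \cite[Section 4.3]{BBSC}. Theorem \ref{thm:exact} applies to it, since its proof uses only that $J$ is a polyhedral norm.

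\appendix
\section{Proofs of Intermediate Results}

\subsection{Proof of Lemma \ref{lem:prox}}

The prox preserves signs and the ordering of magnitudes \cite[Section 2.1]{BBSC}. By \cite[Lemma 3.3]{BBSC}, $R$ is the smallest maximizer of
\begin{equation}\label{eq:argmax}
m\mapsto\sum_{i\le m}(|\theta|_{(i)}-\alpha\lambda_i),\qquad0\le m\le p .
\end{equation}

(a) By \eqref{eq:argmax}, $|\theta|_{(R)}>\alpha\lambda_R$, $|\theta|_{(R+1)}\le\alpha\lambda_{R+1}$, and $R$ is nondecreasing in each $|\theta_j|$. This gives the claims about the support. The upper bounds on $\omega$ follow from $\omega\in\alpha\,\partial J(\eta)\subset\alpha C_\lambda$ by weak majorization. Moving a nonzero $\eta_i$ towards zero by a small $\epsilon$ lowers $J$ by at least $\lambda_R\epsilon$, so $\omega_i\sgn\eta_i\ge\alpha\lambda_R$.

(b) By \eqref{eq:argmax}, $\sgn\eta=x$ exactly when $x$ maximizes $\ip{x'}\theta-\alpha J(x')$ over $x'\in\{0,\pm1\}^p$, and does so strictly among those $x'$ with $\|x'\|_0\le\|x\|_0$. These are linear inequalities in $\theta$.

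(c) Suppose there are $m\ge1$ such indices. Each has $|\omega_i|\ge\alpha\lambda_r$, so $\lambda_r\le m^{-1}\sum_{i\le m}\lambda_i$. Since $\log\bPhi$ is decreasing and concave, $\log r\ge m^{-1}\log m!\ge\log(m/e)$.

(d) For a null $j$, let $R_j\ge\max(R,1)$ be the value of $R$ when $|\theta_j|$ is sent to infinity. It does not depend on $\theta_j$. If $j$ is selected, raising $|\theta_j|$ increases \eqref{eq:argmax} by the same amount for all $m\ge R$, so $R_j=R$. Therefore
\[
\E\Bigl[\frac{1_{\{\eta_j\ne0\}}}{R\vee1};R\le r\Bigr]\le\E\Bigl[\frac{1_{\{|\theta_j|>\alpha\lambda_{R_j}\}}}{R_j};R_j\le r\Bigr]=\E\Bigl[\frac{2\bPhi(\alpha\lambda_{R_j})}{R_j};R_j\le r\Bigr].
\]
Use $\P(R_j\le r)\le\P(R\le r)$ and sum over $j$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Take $\sigma=1$.

(a) Let $r=\lfloor k/4\rfloor$, so that $\lambda_r^2\sim2\log(p/k)$. By Lemma \ref{lem:apriori}, $\P(\alpha=1)\to1$, and all but $o_P(k)$ signals obey $|s\beta_i+Z_i|>\lambda_r$. By Lemma \ref{lem:prox}(c), $R>r$ with probability tending to one, and then all these signals are selected. Finally, $\FDP=H(\lambda_R)/R\to q$ by \eqref{eq:doob}.

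(b) Let $k=p-1$, $n=\lceil p^{3/2}\rceil$, $\beta_i=M^{p-i}$ for $i\le k$, and $\beta_p=0$. We let $M\to\infty$ with $p$ large and fixed. Write $A_i$ for the columns of $A$.

Consider the fit restricted to $b_p=0$. Let $R^-$ be its support size and $u^-$ its normalized residual. Both are independent of $A_p$. If $|A_p'u^-|>\lambda_{R^-+1}$, then moving $b_p$ lowers the objective, so $\hat\beta_p\ne0$. Thus $\P(\hat\beta_p\ne0)\ge q\,\E(R^-+1)/p$. Since $1/R\ge1/p+1/p^2$ when $1\le R<p$,
\begin{equation}\label{eq:excess}
p^2\,(\FDR-q/p)\ge\P(\hat\beta_p\ne0,\ \hat\beta_k=0)-q\,\E(k-R^-).
\end{equation}

Put $\nu=n-p+2$ and $S_m=\sum_{i\le m}\lambda_i^2$, so that $S_k\asymp p$. Let $\varphi_\nu$ and $F_\nu$ be the $\chi^2_\nu$ density and distribution function. For $T'\le T$, the ratio $F_\nu(T')/F_\nu(T)$ lies between $(T'/T)^{\nu/2}$ and $(T'/T)^{\nu/2}e^{(T-T')/2}$. Since $\lambda_p=\Phi^{-1}(1-q/2)$ is constant and $\lambda_k^2-\lambda_p^2=O(1/p)$, as $p\to\infty$ we get
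\begin{equation}\label{eq:chi}
kF_\nu(S_{k-1})=o(F_\nu(S_k)),\qquad F_\nu(S_{k-1}+\lambda_p^2)\sim F_\nu(S_k).
\end{equation}

\emph{The second term of \eqref{eq:excess}.} Let $m\in\{k-1,k\}$. The shortest $u$ with $A_i'u=\lambda_i1_{\{i\le m\}}$ for $1\le i\le k$ has $\|u\|^2$ distributed as $S_m/\chi^2_\nu$. Suppose $\|u\|<1$. For any $b$ with $b_p=0$ we have $\ip u{Av}+J(b)\ge\beta_0A_0'u+\sum_{i\le m}\lambda_i\beta_i$. Comparing the restricted fit with $b=\beta$ gives
\[
(1-\|u\|)\,\|Av\|\le2\beta_0\|A_0\|+\sum_{m<i\le k}\lambda_i\beta_i=o(\beta_m)\qquad(M\to\infty).
\]
As $A$ has full column rank, $R^-\ge m$ for large $M$. Hence
\begin{equation}\label{eq:second}
\limsup_{M\to\infty}\E(k-R^-)\le F_\nu(S_k)+kF_\nu(S_{k-1})\sim F_\nu(S_k).
\end{equation}

\emph{The first term of \eqref{eq:excess}.} Put $G=nX'X$ and
\[
w(x)=(\lambda_1,\dots,\lambda_{k-1},x,\lambda_k),\qquad\theta(x)=G^{-1}w(x),\qquad Q(x)=\ip{w(x)}{\theta(x)}.
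\]
Then $Q$ is a convex quadratic with $Q'=2\theta_k$. Let $\mathcal E$ be the event that $Q=1$ and $\theta_k>0>\theta_p$ at some $x^*\in(0,\lambda_p)$.

Let $b^{\rm LS}$ be the least squares estimate. When $Q(x)<1$, the vector
\[
b=b^{\rm LS}-\rho\,\theta(x),\qquad\rho=\sqrt n\,\|y-Xb^{\rm LS}\|\big/\sqrt{1-Q(x)},
\]
obeys $\sqrt nX'(y-Xb)/\|y-Xb\|=w(x)$. On $\mathcal E$ we have $\rho\to\infty$ as $x\uparrow x^*$. So for large $M$ there is an $x$ close to $x^*$ with $b_k=0$, and there $\rho\asymp M$. Then $b_1>\dots>b_{k-1}>b_p>0$ and $w(x)\in\partial J(b)$, so $b=\hat\beta$. By the symmetry $A_p\mapsto-A_p$, the first term of \eqref{eq:excess} has lower limit at least $2\P(\mathcal E)$.

Write $T=S_{k-1}+x^2$, so that $\|w\|^2=T+\lambda_k^2$. By standard properties of the Wishart law, $\|w\|^2/Q$ is $\chi^2_{\nu-1}$. It is independent of $\theta/Q$, which is distributed as $w/\|w\|^2+Y/(\|w\|\chi_\nu)$, with $Y$ standard normal in $w^\perp$ and independent of $\chi_\nu$. So, given $Q=1$, the event $\{\theta_p<0\}$ has probability
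\[
P_T=\P\bigl(\mathcal N(0,1)/\chi_\nu>\lambda_k/\sqrt T\bigr).
\]
On that event, symmetry gives $\E[\theta_k\mid\theta_p]=x(1-\lambda_k\theta_p)/T\ge x/T$. The density of $Q(x)$ at $1$ is $\|w\|^2\varphi_{\nu-1}(\|w\|^2)$. Since $Q$ has at most one upcrossing of the level $1$, Rice's formula \cite{AW} gives
\[
\P(\mathcal E)=\int_0^{\lambda_p}\|w\|^2\varphi_{\nu-1}(\|w\|^2)\,\E\bigl[2(\theta_k)_+1_{\{\theta_p<0\}}\mid Q=1\bigr]\,dx
\ge\int_{S_{k-1}}^{S_{k-1}+\lambda_p^2}\varphi_{\nu-1}(T+\lambda_k^2)\,P_T\,dT .
\]
In this range $T\to\infty$ and $\nu/T\to\infty$. The Student and $\chi^2$ densities give, uniformly,
\[
P_T\sim\frac{\sqrt{T/(2\pi\nu)}}{\lambda_k}\Bigl(1+\frac{\lambda_k^2}T\Bigr)^{-\nu/2},\qquad
\varphi_{\nu-1}(T+\lambda_k^2)\sim\sqrt{\frac\nu T}\,\varphi_\nu(T)\Bigl(1+\frac{\lambda_k^2}T\Bigr)^{\nu/2}e^{-\lambda_k^2/2}.
\]
By \eqref{eq:chi}, $\P(\mathcal E)\ge(1-o(1))F_\nu(S_k)\,\phi(\lambda_p)/\lambda_p$. Combining this with \eqref{eq:excess} and \eqref{eq:second},
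\[
\liminf_{M\to\infty}\,p^2\,(\FDR-q/p)\ge\Bigl(\frac{2\phi(\lambda_p)}{\lambda_p}-q-o(1)\Bigr)F_\nu(S_k).
\]
The right-hand side is positive for large $p$, because $q=2\bPhi(\lambda_p)<2\phi(\lambda_p)/\lambda_p$. \qed

\end{document}
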